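# Gromov–Witten classes of genus two and the tautological ring

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a criterion for an even cohomology class on $\overline M_{2,n}$ to be tautological: its restrictions to products of two genus one moduli spaces must contain no term of type odd $\otimes$ odd. The criterion holds for $n\le 11995$, and for all $n$ under Maeda's conjecture. In the same range we deduce the genus two case of the Levine–Pandharipande conjecture for every smooth projective variety of dimension at most ten. We also deduce that every Cohomological Field Theory with even state space is tautological in genus two. This produces universal relations between correlators which do not come from relations in cohomology.

## 0. Introduction.

Kontsevich and Manin showed in [KM2] that the descendant correlators of a smooth complex projective variety $V$ can be computed from two kinds of data:

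(i) *the Gromov–Witten classes* $I^V_{g,n,\beta}:H^*(V)^{\otimes n}\to H^*(\overline M_{g,n})$ of [KM1];

(ii) *the intersection theory of tautological classes* on $\overline M_{g,n}$.

They had in mind the Virasoro constraints, for which a general proof has now been proposed in [LW]. Those constraints concern numbers. This note is about the classes (i) themselves, and the conjecture, going back to Levine and Pandharipande [LP], that they always lie in the ring (ii).

The conjecture is known for semisimple quantum cohomology [T], for curves [J], for complete intersections [ABPZ], and for other targets admitting suitable degenerations (see [Ra]). Each of these proofs uses a way of computing the theory. The axioms alone are not enough, because Pandharipande and Zvonkine [PZ] constructed a Cohomological Field Theory (CohFT) with odd values in genus one.

In genus zero all cohomology is tautological, and in genus one all even cohomology is [P1]. Genus two is the first case where non-tautological algebraic classes exist [GP]. We treat it without computing any invariant of $V$.

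**0.1. Theorem.** *Assume that $h^{p,q}(V)=0$ for $|p-q|>10$ (for instance, $\dim V\le 10$), or that $V$ has no odd cohomology. Then the class $I^V_{2,n,\beta}(\gamma_1,\dots,\gamma_n)$ is tautological in each of the following cases:*

*a) $n\le 11995$;*

*b) $n$ is arbitrary, all $\gamma_i$ are even, and $\dim H^{ev}(V)\le 5997$;*

*c) $n$ and the $\gamma_i$ are arbitrary, and Maeda's conjecture holds.*

*Its restriction to the locus of curves with rational tails is tautological without any of a), b), c).*

The numerical bounds come from the following condition.

$(N_n)$ *The central value $L(f,k/2)$ is nonzero for every cusp eigenform $f$ for $SL_2(\mathbf Z)$ whose weight $k$ is divisible by $4$ and at most $n+4$.*

Maeda's conjecture implies $(N_n)$ by [CF], and it has been verified for $k<12000$ in [GM]. Hence $(N_n)$ is a theorem for $n\le 11995$.

Theorem 0.1 falls short of the full conjecture. We prove nothing for $g\ge3$, and we have not been able to remove the hypothesis on $V$ or the use of $(N_n)$.

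The central result is Theorem 2.3. Graber and Pandharipande [GP] detect non-tautological classes by finding odd Künneth components in their boundary restrictions. We show that under $(N_n)$ this test detects *all* even non-tautological classes in genus two. The framework is that of Petersen and Tommasi [PT] and Petersen [P2], [P3], who proved that all even classes are tautological for $n<20$ and located the first exception at $n=20$. The new ingredient, proved in §1, is a Lefschetz type theorem for the locus of products in the moduli space of abelian surfaces.

In §2 we derive the criterion. In §3 we apply it to CohFTs and to Gromov–Witten classes, and write down the resulting relations between correlators.

Cohomology has rational coefficients, extended to a larger field when necessary. Moduli spaces are understood as stacks.

## §1. Humbert surfaces and the locus of products

**1.1. The setting.** Let $\mathcal A_g$ be the moduli space of principally polarized abelian varieties of dimension $g$. Let $i:D\to\mathcal A_2$ be the smooth divisor of products. It has the étale double cover $\mathcal A_1\times\mathcal A_1$. The Torelli map identifies $\mathcal A_2$ with the space of genus two curves of compact type, and $\mathcal A_2\setminus D$ with $M_2$.

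Denote by $\mathbb V_{a,b}$, $a\ge b\ge0$, the local system on $\mathcal A_2$ attached to the irreducible representation of $Sp_4$ with highest weight $(a,b)$. It is a variation of Hodge structure of weight $a+b$. Denote by $\mathbb U_j$ the $j$-th symmetric power of the standard local system on $\mathcal A_1$. Let $S_k$ be the space of cusp forms of weight $k$ for $SL_2(\mathbf Z)$, and put $s_k=\dim S_k$.

The group $H^*(\mathcal A_2,\mathbf Q)$ is spanned by $1$ and $[D]$. For $(a,b)\ne(0,0)$ we use the following results of Petersen. The first three are in [P2], and the last is in [P3].

(A) $H^j(\mathcal A_2,\mathbb V_{a,b})=0$ for $j>4$.

(B) $H^2(\mathcal A_2,\mathbb V_{a,b})$ has dimension $s_{2a+4}$ if $a=b$ is even, and vanishes otherwise.

(C) The lowest weight part $W_{a+b+4}H^4(\mathcal A_2,\mathbb V_{a,b})$ vanishes, unless $a=b$ is even and some eigenform in $S_{2a+4}$ has vanishing central value.

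(D) For even $a\ge4$, the Gysin map $H^0(D,\mathbb V_{a,a})\to H^2(\mathcal A_2,\mathbb V_{a,a})$ is nonzero.

**1.2. Theorem.** *A class in $H^2(\mathcal A_2,\mathbb V_{a,b})$ vanishes on $D$ if and only if it vanishes on $\mathcal A_2\setminus D$.*

We first construct enough classes whose restrictions to $D$ can be computed.

**1.3. Humbert classes.** For a principally polarized abelian surface $(A,\theta)$ put
$$\Lambda=H^2(A,\mathbf Z)/\mathbf Z\theta,\qquad Q(x)=(x\cdot\theta)^2-2\,x\cdot x .$$
Up to a Tate twist, $\mathbb V_{a,a}$ is dual to the local system of harmonic polynomials of degree $a$ on $(\Lambda,Q)$. Evaluation at $x\in\Lambda$ therefore defines a vector $e_x\in\mathbb V_{a,a}$.

For $N>0$ let $\mathcal H_N$ be the space of triples $(A,\theta,x)$, where $x\in\Lambda$ has type $(1,1)$ and $Q(x)=N$. This is a smooth surface, finite and unramified over $\mathcal A_2$, and $e_x$ is a flat section over it. Denote the Gysin image of this section by
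$$h_N\in H^2(\mathcal A_2,\mathbb V_{a,a}).$$
These are special cycles with coefficients in the sense of Funke and Millson [FuM]. We will not need their modularity.

For $g\in S_k$ write $g=\sum_{m>0}c_g(m)q^m$.

**1.3.1. Lemma.** *Let $a\ge4$ be even. For normalized eigenforms $g\in S_{a+2}$ and $g'\in S_a$ there are linear functionals $\ell_g,\ell'_{g'}$ on $H^2(\mathcal A_2,\mathbb V_{a,a})\otimes\mathbf C$ which factor through $i^*$ and satisfy*
$$\ell_g(h_N)=\sum_{r^2+4m=N}c_g(m),\qquad \ell'_{g'}(h_N)=\sum_{r^2+4m=N}(ar^2-2m)\,c_{g'}(m).\tag{1}$$
*The sums are over $r\in\mathbf Z$ and $m>0$.*

**Proof.** On $E_1\times E_2$, a class in $H^2$ has two Künneth components $u,v\in\mathbf Z$ and a middle component $M:H_1(E_1)\to H_1(E_2)$. Its product with $\theta$ is $u+v$, and its square is $2uv-2\det M$. So over $\mathcal A_1\times\mathcal A_1$ the elements of $\Lambda$ are the pairs $(r,M)$ with $r=u-v$, and
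$$Q(r,M)=r^2+4\det M .\tag{2}$$

The harmonic polynomials of degree $j$ in $M$ are the matrix coefficients of $\operatorname{Sym}^jM$. If $\varphi$ is one of them with $j=a$, then $\varphi$ is harmonic on $\Lambda$.

If $j=a-2$, then $(ar^2-2\det M)\varphi$ is harmonic on $\Lambda$. Indeed, the Laplacian of $Q$ sends $r^2\varphi$ to $2\varphi$, and sends $4\det M\cdot\varphi$ to $(8+4j)\varphi=4a\varphi$.

Dualizing, we get morphisms $p_j:\mathbb V_{a,a}\to\mathbb U_j\boxtimes\mathbb U_j$ over $\mathcal A_1\times\mathcal A_1$, for $j=a$ and $j=a-2$, such that
$$p_a(e_{(r,M)})=\operatorname{Sym}^aM,\qquad p_{a-2}(e_{(r,M)})=(ar^2-2\det M)\operatorname{Sym}^{a-2}M.\tag{3}$$

Now pull $h_N$ back to $\mathcal A_1\times\mathcal A_1$. The components of $\mathcal H_N$ which map into $D$ contribute multiples of the first Chern class of the normal bundle of $D$. This class is zero, because $H^2(\mathcal A_1\times\mathcal A_1,\mathbf Q)=0$. These components account for the vectors with $M=0$.

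A vector $(r,M)$ with $M\neq0$ has type $(1,1)$ exactly when $M$ is induced by an isogeny $E_1\to E_2$, of degree $m=\det M>0$. In terms of the periods $\tau_1,\tau_2$, the local equation of $\mathcal H_N$ restricts to
$$(\gamma\tau_1+\delta)\tau_2-(\alpha\tau_1+\beta)=0,\qquad \alpha\delta-\beta\gamma=m.$$
Its derivative in $\tau_2$ is nonzero, so the intersection is transversal.

Hence the pullback of $h_N$ is the sum, over $r^2+4m=N$ with $m>0$, of the spaces $T_m$ of isogenies of degree $m$, taken with the coefficients $e_{(r,M)}$.

The class of $T_m$ with coefficient $\operatorname{Sym}^jM$ lies in
$$H^2(\mathcal A_1\times\mathcal A_1,\mathbb U_j\boxtimes\mathbb U_j)=\operatorname{Hom}\big(H^1_c(\mathcal A_1,\mathbb U_j),H^1(\mathcal A_1,\mathbb U_j)\big).$$
By the definition of Hecke operators, it is the natural map $H^1_c\to H^1$ followed by the $m$-th Hecke operator.

The Eichler–Shimura class of a normalized eigenform $g\in S_{j+2}$ is a nonzero element of the image of $H^1_c$, with Hecke eigenvalues $c_g(m)$. Evaluate on a lift of this class to $H^1_c$, and then apply a linear form on $H^1$ which equals $1$ on the class. This gives a functional with value $c_g(m)$ on $T_m$ for all $m$. Composing it with $p_j$ and using (3), we obtain (1). ∎

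**1.4. Proof of Theorem 1.2.** The classes vanishing on $\mathcal A_2\setminus D$ form the image of the Gysin map. This image lies in $\ker i^*$, since the normal bundle of $D$ has zero rational Chern class.

The converse is clear for $(a,b)=(0,0)$. By (B) and $s_8=0$, it remains to treat even $a=b\ge4$. In view of (D), it suffices to prove
$$\operatorname{rank} i^*\ge s_{2a+4}-1.\tag{4}$$

We claim that the $s_{a+2}+s_a$ functionals of Lemma 1.3.1 are linearly independent. A linear relation between them determines two cusp forms $g_1\in S_{a+2}$ and $g_2\in S_a$, the corresponding combinations of eigenforms. Put
$$G_\nu=\sum_m c_{g_\nu}(m)q^{4m},\qquad \vartheta=\sum_{r\in\mathbf Z}q^{r^2},$$
and denote $q\,d/dq$ by a dot. Evaluating the relation on $\sum_N h_Nq^N$, we get from (1)
$$G_1\vartheta+a\,G_2\dot\vartheta-\tfrac12\dot G_2\vartheta=0.$$
If $G_2\ne0$, this exhibits $\dot\vartheta/\vartheta=2q+\cdots$ as a Laurent series in $q^4$, which is absurd. So $G_2=0$, and then $G_1=0$. This proves the claim.

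Finally,
$$s_{a+2}+s_a=s_{2a+4}-1\quad\text{for even } a\ge4.$$
Indeed, both sides equal $0,0,0,1,1,1$ for $a=4,6,\dots,14$, and both increase by $2$ when $a$ increases by $12$. This proves (4). ∎

## §2. Recognizing tautological classes in genus two

**2.1. Admissible classes.** Let $M^{rt}\subset M^{ct}\subset\overline M_{2,n}$ be the loci of curves with rational tails and of compact type. Put
$$\overline Z=\coprod_{S\subset\{1,\dots,n\}}\overline M_{1,S\cup\bullet}\times\overline M_{1,S^c\cup\bullet},$$
and let $\iota:\overline Z\to\overline M_{2,n}$ be the gluing map.

An even class $\eta$ on $\overline Z$ is the sum of its even $\otimes$ even part $\eta^+$ and its odd $\otimes$ odd part $\eta^-$. Call an even class $\xi$ on $\overline M_{2,n}$ *admissible* if $(\iota^*\xi)^-=0$. Tautological classes are admissible by [GP].

All even classes in genus one are tautological [P1]. Moreover, a class vanishing outside a divisor is a Gysin image from a resolution of that divisor ([D], 8.2.8). These two facts give:

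(E) An even class vanishing on $M^{ct}$ comes from $\overline M_{1,n+2}$, and so is tautological.

(F) An even class vanishing on $M^{rt}$ has the form $\tau+\iota_*\eta^-$ with $\tau$ tautological.

**2.2. Curves of compact type.** Consider the projective morphism $f:M^{ct}\to\mathcal A_2$. Its fiber over a smooth curve $C$ is the Fulton–MacPherson space $C[n]$. The cohomology of $C[n]$ is generated over $H^*(C^n)$ by the boundary divisors [FM].

Following Petersen [P3], we apply the decomposition theorem for Hodge modules to $f$. It gives
$$Rf_*\mathbf Q\cong\bigoplus_j(\mathcal E^j\oplus i_*\mathcal F^j)[-j].\tag{5}$$
Here $\mathcal E^j$ and $\mathcal F^j$ are pure variations of weight $j$, on $\mathcal A_2$ and on $D$ respectively. The fiber of $\mathcal E^j$ at $C$ is $H^j(C[n])$, so $\mathcal E^j$ is a sum of Tate twists of systems $\mathbb V_{a,b}$ with $a+b\le n$. No other summands occur, because these systems extend over $D$, and $f$ is topologically locally trivial over $M_2$ and over $D$.

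Let $Z\subset\overline Z$ be the preimage of $M^{ct}$. The map $h:Z\to D$ is smooth and proper. Put $\mathcal L^j=R^jh_*\mathbf Q$.

The automorphism $-1$ of an elliptic curve acts by $(-1)^j$ on the $j$-th cohomology of the fiber of $M^{ct}_{1,m}\to\mathcal A_1$. Therefore the even cohomology of $M^{ct}_{1,m}$ is the $H^0$ term of the Leray spectral sequence, and the odd cohomology is the $H^1$ term. Consequently, for even $k$, the odd $\otimes$ odd part of $H^k(Z)$ is $H^2(D,\mathcal L^{k-2})$. This is the last step of the Leray filtration.

**2.2.1. Lemma.** *The restriction map $i^*\mathcal E^j\oplus\mathcal F^j\to\mathcal L^j$ is split injective.*

**Proof.** By (5), the $j$-th cohomology of a fiber of $f$ over $D$ is pure of weight $j$. The corresponding fiber of $h$ is smooth and proper, and maps onto it. Hence the pullback is injective ([D], 8.2.5). It splits because $\mathcal L^j$ is semisimple. ∎

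In particular, for odd $j$ the automorphism $-1$ acts by $-1$ on $\mathcal E^j$ and $\mathcal F^j$, so these sheaves have no cohomology. For even $k$ we get from (5) and (A) a decomposition of mixed Hodge structures
$$
\begin{aligned}
H^k(M^{ct})={}&H^0(\mathcal A_2,\mathcal E^k)\oplus H^0(D,\mathcal F^k)\\
&\oplus H^2(\mathcal A_2,\mathcal E^{k-2})\oplus H^2(D,\mathcal F^{k-2})\oplus H^4(\mathcal A_2,\mathcal E^{k-4}).
\end{aligned}\tag{6}
$$
Write $\xi_0,\xi_0',\xi_2,\xi_2',\xi_4$ for the five components of the restriction of a class $\xi\in H^k(\overline M_{2,n})$. They all have weight $k$. The last summand is the last step of the Leray filtration, so it does not depend on the choice of (5).

**2.2.2. Lemma.** *a) If $\xi=\iota_*\eta^-$, then $\xi_0=\xi_0'=\xi_2=0$.*

*b) Every pair $(\xi_0,\xi_0')$ occurs for some tautological class.*

*c) If $\xi$ is admissible and $\xi_0=\xi_0'=0$, then $i^*\xi_2=0$ and $\xi_2'=0$.*

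**Proof.** a) Over $\mathcal A_2$ the map $\iota_*$ is induced by a morphism $i_*Rh_*\mathbf Q[-2]\to Rf_*\mathbf Q$. We have $Rh_*\mathbf Q\cong\bigoplus\mathcal L^j[-j]$, and $\eta^-$ restricts to an element of $H^2(D,\mathcal L^{k-4})$.

Since $i^!\mathcal E^l\cong i^*\mathcal E^l[-2]$, the component of this morphism from $\mathcal L^{k-4}$ to $\mathcal E^l$ lies in
$$\operatorname{Ext}^{k-4-l}(\mathcal L^{k-4},i^*\mathcal E^l).$$
This group vanishes for $l>k-4$. The component to $\mathcal F^l$ lies in $\operatorname{Ext}^{k-2-l}(\mathcal L^{k-4},\mathcal F^l)$, which vanishes for $l>k-2$. So only the last two summands of (6) are reached.

b) The first summand of (6) is $H^k(C[n])^{Sp_4}$. By Weyl's first fundamental theorem, it is spanned by monomials in the diagonals, the point classes and the boundary divisors. These are restrictions of tautological classes. So every $\xi_0$ occurs.

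An element $y$ of the second summand has weight $k$, hence extends to $\overline M_{2,n}$. It vanishes on $M^{rt}$, so by (F) its extension is $\tau+\iota_*\eta^-$. By a), the first two components of $\tau$ are $(0,y)$.

c) The class $\xi|_{M^{ct}}$ lies in Leray filtration at least two. Its pullback to $Z$ is therefore the image of $(i^*\xi_2,\xi_2')$ under the map
$$H^2(D,\,i^*\mathcal E^{k-2}\oplus\mathcal F^{k-2})\to H^2(D,\mathcal L^{k-2}).$$
The target consists of odd $\otimes$ odd classes, so this image is zero by admissibility. The map is injective by Lemma 2.2.1. ∎

**2.3. Theorem.** *Let $\xi\in H^k(\overline M_{2,n})$ be admissible.*

*a) There is a tautological class $\tau$ such that*
$$(\xi-\tau)|_{M^{ct}}\in W_kH^4(\mathcal A_2,\mathcal E^{k-4}).$$
*In particular, $\xi=\tau$ on $M^{rt}$.*

*b) If $(N_n)$ holds, then $\xi$ is tautological.*

**Proof.** Subtracting tautological classes preserves admissibility. By Lemma 2.2.2 b) we may assume $\xi_0=\xi_0'=0$. Then $\xi_2'=0$ and $i^*\xi_2=0$ by part c).

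Theorem 1.2 now shows that $\xi_2$ vanishes over $M_2$. So does $\xi_4$, because the coarse space of $M_2$ is an affine threefold. Hence $\xi$ vanishes on $M^{rt}$.

By (F), after subtracting another tautological class we may assume $\xi=\iota_*\eta^-$. Lemma 2.2.2 a) gives $\xi_0=\xi_0'=\xi_2=0$, and then part c) gives $\xi_2'=0$. Only $\xi_4$ remains, which proves a).

The system $\mathbb V_{a,a}$ occurs in $\mathcal E^{k-4}$ only for $2a\le n$. So (C) and $(N_n)$ force $\xi_4=0$, and (E) finishes the proof. ∎

## §3. Cohomological Field Theories and relations between correlators

**3.1. Theories which are even in genus one.** Let $I_{g,n}:H^{\otimes n}\to H^*(\overline M_{g,n})$ be a CohFT in the sense of [KM1], on a finite dimensional superspace $H$. The maps preserve parity. If the coefficients lie in a Novikov ring or a ring of formal series, our statements apply coefficientwise.

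**3.1.1. Theorem.** *Assume that all $I_{1,m}$ take values in even cohomology, which is automatic if $H$ is even. Let $\xi=I_{2,n}(\gamma_1,\dots,\gamma_n)$ be an even class. Then $\xi$ is tautological on $M^{rt}$. It is tautological on $\overline M_{2,n}$ in each of the following cases:*

*a) $(N_n)$ holds;*

*b) all $\gamma_i$ are even, and $(N_{2r})$ holds for $r=\dim H^{ev}$.*

**Proof.** Let $(\Delta_a),(\Delta^a)$ be dual bases of $H$. By the splitting axiom, the restriction of $\xi$ to the component of $\overline Z$ indexed by $S$ is
$$\sum_a\pm\, I_{1,|S|+1}(\gamma_S,\Delta_a)\otimes I_{1,|S^c|+1}(\Delta^a,\gamma_{S^c}).$$
So $\xi$ is admissible. Theorem 2.3 gives the first assertion and case a).

For b) we use induction on $n$, and write $\mathcal E_n$ for the sum of the $\mathcal E^j$ on $n$ points. We may take the $\gamma_i$ from a fixed basis of $H^{ev}$. Then $\xi$ is invariant under a Young subgroup $Y\subset S_n$ with at most $r$ blocks.

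Average the class $\tau$ of Theorem 2.3 a) over $Y$, and put $\xi'=\xi-\tau$. By (C) and $(N_{2r})$, the restriction $\xi'|_{M^{ct}}$ lies in $H^4(\mathcal A_2,\mathcal E')$. Here $\mathcal E'\subset(\mathcal E_n)^Y$ is the sum of the isotypic components of type $\mathbb V_{a,a}$ with $a>r$.

Let $\rho$ be the operation of restricting to all divisors $\overline M_{2,m}\times\overline M_{0,n-m+2}$, $m<n$, and taking Künneth components on $\overline M_{2,m}$. By the splitting axiom and the inductive assumption, $\rho(\xi')$ consists of tautological classes.

The operation $\rho$ also defines a map $\mathcal E_n\to\bigoplus\mathcal E_m$, and we claim that it is injective on $\mathcal E'$. A class on $C[n]$ in its kernel vanishes on every boundary divisor. By purity it comes from the compactly supported cohomology of the configuration space, hence from $H^*(C^n)$. But $H^*(C^n)^Y$ is a sum of tensor products of at most $r$ exterior powers of $H^1(C)$. All its weights have coordinates at most $r$, so it contains no $\mathbb V_{a,a}$ with $a>r$. This proves the claim.

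Choose an $Sp_4$-equivariant map $\sigma:\bigoplus\mathcal E_m\to\mathcal E_n$ with $\sigma\rho=\mathrm{id}$ on $\mathcal E'$. Each homogeneous component of $\sigma$ has the form
$$x\mapsto \pi_{2*}(t\cdot \pi_1^*x),$$
where $(\pi_1,\pi_2):C[m+n]\to C[m]\times C[n]$ is the birational forgetful map and $t$ is an invariant class. As in Lemma 2.2.2 b), $t$ extends to a tautological class on $\overline M_{2,m+n}$.

The same formula on moduli spaces defines an operator $\sigma$ which preserves tautological classes. Over $\mathcal A_2$ it is induced by morphisms between the complexes $Rf_*\mathbf Q$. So it acts on the last step $H^4$ of the Leray filtration through the chosen map of local systems.

Thus $\xi'$ agrees on $M^{ct}$ with the tautological class $\sigma\rho(\xi')$. We conclude by (E). ∎

**3.2. The odd part.** To apply Theorem 3.1.1 to a variety with odd cohomology, we use the fact that Gromov–Witten classes are algebraic correspondences [B].

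**3.2.1. Proposition.** *If $h^{p,q}(V)=0$ for $|p-q|>10$, then $I^V_{g,n,\beta}$ takes values in even cohomology for $g\le2$ and all $n,\beta$.*

**Proof.** Fix $g$ and $n$. We first list the irreducible Galois constituents $\rho$ of $H^{odd}(\overline M_{g,n},\overline{\mathbf Q}_\ell)$.

Stratify by topological type and use the Leray spectral sequences of the strata. Every constituent of the cohomology is then a Tate twist of a constituent either of some $H^*_c(\mathcal A_2,\mathbb V_{a,b})$, or of a tensor product of at most two groups $H^*_c(\mathcal A_1,\mathbb U_j)$. By the Eichler–Shimura theory and [P2], those of odd weight are Tate twists of finitely many representations of two kinds:

- $\rho_f$, of dimension two, attached to an eigenform $f\in S_k$. Its Hodge–Tate weights differ by $k-1\ge11$.
- $\rho_F$, of dimension four, attached to a Siegel cusp eigenform $F$ of genus two and level one which is neither CAP nor endoscopic. Its extreme Hodge–Tate weights differ by $w=a+b+3$, and $w\ge19$ by [CL].

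Let $\mathfrak g_\rho$ be the Lie algebra of the Zariski closure of the image of $\rho$, with the adjoint Galois action. We claim that for a suitable $\ell$, every such $\rho$ stays irreducible over every number field, and $\mathfrak g_\rho$ has a Hodge–Tate weight at least $11$.

For $\rho_f$ this holds because $\mathfrak g_\rho\supset\mathfrak{sl}_2$ [R].

A form $F$ of level one is not an automorphic induction, since quadratic fields are ramified. If $F$ is a symmetric cube lift, then the underlying elliptic form has everywhere unramified adjoint, so it is a twist of a form of level one. The previous case then applies.

For the remaining $F$, a theorem of Weiss [W] says that the residual image contains $Sp_4(\mathbf F_\ell)$ for a set of primes $\ell$ of density one. For large $\ell$ in this set we get $\mathfrak g_\rho\supset\mathfrak{sp}_4$, which has the Hodge–Tate weight $w$. This proves the claim.

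Gromov–Witten classes and Hodge numbers are deformation invariant. After spreading out and specializing, we may assume that $V$ and the correspondence $I^V_{g,n,\beta}$ are defined over a number field $K$. If this correspondence had a nonzero odd value, then some $\rho$ as above would be a $\operatorname{Gal}(\overline K/K)$-subquotient of a Tate twist of $H^*(V,\overline{\mathbf Q}_\ell)^{\otimes n}$.

Let $\mathfrak g$ be the Lie algebra of the Zariski closure of $\operatorname{Gal}(\overline K/K)$ acting on $H^*(V,\overline{\mathbf Q}_\ell)\oplus\overline{\mathbf Q}_\ell(1)$. Then $\mathfrak g_\rho$ would be a quotient of the Galois module
$$\mathfrak g\subset\overline{\mathbf Q}_\ell\oplus\bigoplus_j\operatorname{End}H^j(V,\overline{\mathbf Q}_\ell).$$
By the Hodge–Tate comparison theorem and our assumption, all Hodge–Tate weights on the right lie between $-10$ and $10$. This contradicts the claim. ∎

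**3.3. Proof of Theorem 0.1.** The Gromov–Witten classes of genus one and two are even. This follows from Proposition 3.2.1, or from parity if $V$ has no odd cohomology. So Theorem 3.1.1 applies. Its case a) gives a) and c), and its case b) gives b), since $2\cdot5997\le11995$. ∎

**3.4. New relations between the correlators.** Let $\Theta$ be a linear combination of decorated boundary strata of $\overline M_{2,n}$. The splitting axioms turn
$$\int_{\overline M_{2,n}}\Theta\cdot I_{2,n}(\gamma_1,\dots,\gamma_n)\tag{7}$$
into a universal polynomial in the modified correlators of [KM2]. The change of variables found there rewrites it in terms of ordinary descendants.

The usual source of relations is the vanishing of $\Theta$ in cohomology. Call $\Theta$ *numerically trivial* if it pairs to zero with all tautological classes. This weaker condition can be checked by the algorithm of [F].

**3.4.1. Corollary.** *Assume $(N_n)$. If $\Theta$ is numerically trivial, then (7) vanishes for every CohFT with even state space, and for every $V$ as in Theorem 0.1.*

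Indeed, the second factor in (7) is tautological.

By [PT] and [P3], there is a numerically trivial tautological class on $\overline M_{2,20}$ which is nonzero in cohomology. So these theories satisfy universal relations (7) whose class $\Theta$ is not a relation in cohomology.

Here is an explicit family of identities. Let $H$ be even, and let $\Phi$ be the genus zero potential, with tensor of third derivatives $\Phi'''$. Let $u,v$ be constant vector fields on $H$ with coefficients in the odd part of a Grassmann algebra. Denote by $B$ the operator on $H$ obtained from $\partial_u\partial_v\Phi''$ by raising an index, and by $B_1,B_2,B_3$ its actions on the three factors of $H^{\otimes3}$.

**3.4.2. Corollary.** *Let $P(x,y,z)$ be a homogeneous symmetric polynomial of degree $m$, and put*
$$\Pi=(x-y)^2(x-z)^2(y-z)^2P.$$
*If $(N_{14+2m})$ holds, then the genus zero potential of every CohFT with even state space satisfies*
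$$\big(\Phi''',\ \Pi(B_1,B_2,B_3)\,\partial_u\partial_v\Phi'''\big)=0.\tag{8}$$

**Proof.** Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt [CKPPPS] attach to $P$ a class $\mathsf Q_P$ on $\overline M_{2,14+2m}$, and prove that it is numerically trivial.

This class is a sum over graphs in which two vertices are joined by three paths of lengths $a,b,c$, with coefficients given by $xyz\,\Pi$. All vertices have genus zero. Every vertex except one of the two branch vertices carries one red and one blue leg, and the legs of each color are antisymmetrized.

Insert $u$ at the red legs and $v$ at the blue ones. A path of length $a$ then contributes $B^{a-1}$, and the two branch vertices contribute $\Phi'''$ and $\partial_u\partial_v\Phi'''$. So (7) becomes the left hand side of (8) at the origin. To get (8) everywhere, apply Corollary 3.4.1 to the CohFT shifted to a formal point of $H$. ∎

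For $m\le2$, the identity (8) already follows from [CKPPPS], where $\mathsf Q_P$ is shown to vanish in cohomology.
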